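\documentclass[12pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\fR}{\mathfrak R}
\newcommand{\hR}{\widehat R}

\begin{document}

\begin{center}
{\LARGE\bfseries A Short Proof of the Joint Spike and Residual Limit for Sample Correlation Matrices\par}
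\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dividing each variable by its sample standard deviation couples the leading eigenvalues to the rest of the spectrum. Zhou and Yin (2026) found the joint Gaussian limit of the two parts when finitely many population spikes diverge. We give a short proof of their theorem, for real and proper complex data with four finite moments and for every rate of divergence. The main simplification is a resolvent estimate that needs only the trace of the population matrix. It ignores the size of the spikes, and after rescaling it also describes each leading eigenvalue. Standardization then enters through a single determinant, and one martingale central limit theorem gives the joint law. No earlier central limit theorem for eigenvalues is used.
\end{abstract}

\section{Standardization and joint spectral fluctuations}

Strong common factors move all sample variances together. Since these variances rescale the whole matrix, the factors affect the residual eigenvalues of a sample correlation matrix as well as the leading ones. Inference from the spectrum therefore calls for the joint law of both parts.

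For covariance matrices with bounded population spectrum, the central limit theorem (CLT) for linear spectral statistics is due to \citet{BS04}, and \citet{NY16} allow a general fourth moment. \citet{CHP20} treat diverging spiked eigenvalues. The leading and residual contributions are asymptotically independent in the settings of \citet{ZZPZ22} and \citet{LHBS23}.

For correlation matrices, \citet{MV17} and \citet{YZZ23} study linear spectral statistics, \citet{Zhao26} studies the Gaussian log determinant without spectral bounds, and \citet{MJMY21} and \citet{YZ24} study leading eigenvalues. The joint law, including its mean and covariance formulas, is Theorem~3.1 of \citet{ZY26}. Their development rests on a separate CLT for the spikes, a reduction of the residual statistic by spike and bulk blocks, and a bulk CLT under the random normalization. Their detailed proofs are in a supplement that we have not seen, so our comparison is with the route described in their main text.

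We prove the same theorem directly, with three simplifications. First, the identity $\tr R=p$ for the population correlation matrix already gives $I+R\preceq C(I+\Theta)$ with overwhelming probability, where $\Theta$ is the sample matrix before normalization. The usual resolvent calculations can then be done with the spikes left in place, and they apply again at the scale of each spike. Second, standardization multiplies the characteristic polynomial by a determinant whose logarithm is a linear term, plus a deterministic shift, plus a negligible error. Third, the mean and covariance need only be computed for logarithmic test functions, which involve positive definite resolvents. Crude bounds and Runge's theorem cover all other functions. Apart from the Mar\v cenko--Pastur equation, the only spectral results we quote concern the first-order location of eigenvalues for bounded populations.

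Several tools are borrowed. Expansion in the errors of the sample variances is common to the work on correlation matrices cited above. The martingale and resampling calculations follow \citet{BS04} and, for log determinants, \citet{HLN08}. Bilinear resolvent bounds appear in \citet{HLNV13}, and estimates governed by traces in \citet{CM24}. Our lower bound uses the small-ball method of \citet{KM15}, and our stability argument is that of \citet{HT05}. Passing from special to general test functions by crude bounds follows \citet{Shch11} and \citet{NY16}.

Section~\ref{sec:model} defines the statistics and kernels. Section~\ref{sec:limit} states the theorem and the three propositions behind it. Complete proofs follow in the Supplementary Material.

\section{Model, statistics and kernels}\label{sec:model}

\subsection{Standardized observations}

Let $X=(x_1,\dots,x_n)$ be a $p\times n$ random matrix, and let $G$ be a deterministic $p\times p$ matrix such that $R=GG^*$ has unit diagonal. Put
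\[
y_j=\frac{Gx_j}{\sqrt n},\quad \Theta=\sum_{j=1}^ny_jy_j^*,\quad D=\diag\Theta-I,\quad
\hR=(I+D)^{-1/2}\Theta(I+D)^{-1/2}.
\]
The eigenvalues of $R$ and $\hR$ are $\alpha_1\ge\dots\ge\alpha_p$ and $\lambda_1\ge\dots\ge\lambda_p$. Fix $M$ and split the singular value decomposition as $G=V_s\Lambda_s^{1/2}U_s^*+V_b\Lambda_b^{1/2}U_b^*$, where $\Lambda_s=\diag(\alpha_1,\dots,\alpha_M)$. The columns of $U_s$ and $V_s$ are $u_h$ and $v_h$.

\begin{assumption}\label{a1}
The entries of $X$ are i.i.d.\ copies of a variable with mean zero, variance one and finite fourth moment. Either $X$ and $G$ are real and $\alpha_x=1$, or $\E x_{11}^2=0$ and $\alpha_x=0$. We write $\beta_x=\E|x_{11}|^4-\alpha_x-2$.
\end{assumption}
\begin{assumption}
$p/n\to c\in(0,\infty)$.
\end{assumption}
\begin{assumption}
$\|\Lambda_b\|$ is bounded, and the spectral distribution of $\Lambda_b$ converges weakly.
\end{assumption}
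\begin{assumption}
$\alpha_M\to\infty$, and $|\alpha_k/\alpha_h-1|$ is bounded away from zero for distinct $h,k\le M$.
\end{assumption}

\subsection{Centering and scales}

Let $F_n$ be the Mar\v cenko--Pastur law with ratio $(p-M)/n$ and population spectrum $\Lambda_b$. Its Stieltjes transform $m_F$ and companion transform $m=m(z)$ satisfy
\begin{equation}\label{mp}
z=-\frac1m+\frac1n\sum_{j>M}\frac{\alpha_j}{1+m\alpha_j},\qquad
(p-M)m_F=-\sum_{j>M}\frac1{z(1+m\alpha_j)}.
\end{equation}
The spike locations, the spike errors and the residual scale are
\[
\varphi_h=\alpha_h\Big(1+\frac1n\sum_{j>M}\frac{\alpha_j}{\alpha_h-\alpha_j}\Big),\qquad
\gamma_h=\sqrt n\Big(\frac{\lambda_h}{\varphi_h}-1\Big),\qquad
\sigma^2=\frac{\tr R^2}{n}\ge\frac pn .
\]

\begin{assumption}\label{a5}
A compact set $\cK\subset[0,\infty)$ contains the support of $F_n$ for all large $n$. The functions $f_1,\dots,f_r$ are analytic near $\cK$ and real at real arguments.
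\end{assumption}

In the setting of \citet{ZY26}, $\cK$ is the part of $[0,\infty)$ enclosed by the contour. It need not be an interval or contain zero. Choose a finite union $\mathcal U\subset\{\Re z>-1\}$ of disjoint closed rectangles, each symmetric about the real axis, such that $\cK$ lies in its interior and every $f_\ell$ is analytic on $\mathcal U$. Write $\mathcal C=\partial\mathcal U$ and $\cI_f(g)=-(2\pi i)^{-1}\oint_{\mathcal C}fg\,dz$.

\subsection{Kernels as derivatives}

For matrices $A,B$ set
\[
q_j(A)=x_j^*Ax_j-\tr A,\qquad \langle A,B\rangle=(1+\alpha_x)\tr AB+\beta_x\tr(A\circ B),
\]
where $\circ$ is the Hadamard product. Then $\E q_j(A)q_j(B)=\langle A,B\rangle$ for deterministic $A,B$, provided that one of them is symmetric in the real case. Let $\fR$ be the covariance matrix of $(|(Gx_1)_k|^2)_{k\le p}$, so that $\fR_{kl}=(1+\alpha_x)|R_{kl}|^2+\beta_x\sum_i|G_{ki}G_{li}|^2$. Define
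\begin{gather*}
P=V_b(I+m\Lambda_b)^{-1}V_b^*,\qquad J_1=G^*PG,\qquad J_2=G^*P^2G,\\
H_h=u_hu_h^*-G^*\diag(v_hv_h^*)G,\qquad \cH(z)=mJ_1+G^*\diag(P)G,\\
a(z_1,z_2)=n^{-1}m(z_1)m(z_2)\tr J_1(z_1)J_1(z_2),\qquad \Delta=1-a(z,z).
\end{gather*}
Subtracting two copies of \eqref{mp} gives
\begin{equation}\label{dd}
\frac1{1-a(z_1,z_2)}=\frac{1/m(z_2)-1/m(z_1)}{z_1-z_2},\qquad \frac1\Delta=\frac{m'}{m^2}.
\end{equation}
The mean, mixed and residual kernels are
\[
b_n=b_n^0+\mu_n',\qquad \kappa_h=-n^{-1/2}\langle H_h,\cH'\rangle,\qquad \cV_n=\partial_{z_1}\partial_{z_2}\Psi_n,
\]
where
\begin{align*}
b_n^0&=\frac{m^3}{n\Delta}\Big\{\frac{\alpha_x}\Delta\tr J_1J_2+\beta_x\tr(J_1\circ J_2)\Big\}-M\frac{(zm)'}{zm},\\
\mu_n&=\frac mn\sum_k\Big\{(1+\alpha_x)(RP)_{kk}^2+\beta_x\sum_i|G_{ki}|^2(PG)_{ki}(G^*P)_{ik}\Big\}
+\frac1{2n}\sum_{k,l}\fR_{kl}P_{kl}P_{lk},\\
\Psi_n&=-(1+\alpha_x)\{\log(1-a)+a\}+n^{-1}\langle\cH(z_1),\cH(z_2)\rangle .
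\end{align*}
The centered residual statistic, defined with probability tending to one, is
\[
B_n(f)=\sum_{j>M}f(\lambda_j)-(p-M)\int f\,dF_n-\cI_f(b_n).
\]
Let $\Omega_n$ be the symmetric matrix whose spike, mixed and residual blocks have entries
\[
\langle H_h,H_{h'}\rangle,\qquad \sigma^{-1}\cI_{f_\ell}(\kappa_h),\qquad \sigma^{-2}(\cI_{f_\ell}\otimes\cI_{f_{\ell'}})(\cV_n).
\]

To compare with \citet{ZY26}, use $\partial_mP=-RP^2$ and $m\partial_mP=P^2-P$. They give $\cH'=m'\{J_2-G^*\diag(RP^2)G\}$, which is $m'$ times their bulk contrast. With \eqref{dd} and the product rule, they show that $b_n$ and $\cV_n$ are exactly their mean and bulk covariance kernels. Their spike and mixed blocks carry factors $\ell_h\to1$, a term $\varphi'(\alpha_h)^{-1}-1\to0$, and a term $n^{-1/2}\beta_xm'\tr\{(u_hu_h^*)\circ J_2\}=O(n^{-1/2})$. Hence the statistics are identical and the covariance matrices differ by $o(1)$.

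\section{The joint law and its ingredients}\label{sec:limit}

\subsection{Limit theorems}

\begin{theorem}[Joint limit of Zhou and Yin]\label{main}
Under Assumptions~\ref{a1}--\ref{a5}, the sequence $\Omega_n$ is bounded. If $\Omega_n\to\Omega$, then
\[
\big(\gamma_1,\dots,\gamma_M,\ \sigma^{-1}B_n(f_1),\dots,\sigma^{-1}B_n(f_r)\big)^\top\xrightarrow{d}N_{M+r}(0,\Omega).
\]
The same holds along subsequences.
\end{theorem}

Their Theorems~3.2 and~3.3 on the full spectrum follow.

\begin{corollary}\label{full}
Suppose also that each $f_\ell$ is real and differentiable for large real arguments, and is either constant or satisfies $f_\ell'(x)/f_\ell'(y)\to1$ as $x,y\to\infty$ with $x/y\to1$. Put
\[
\omega_\ell=\Big(\frac{\varphi_hf_\ell'(\varphi_h)}{\sqrt n}\Big)_{h\le M},\qquad
Y_\ell=\frac{\sum_{h\le M}\{f_\ell(\lambda_h)-f_\ell(\varphi_h)\}+B_n(f_\ell)}{(\sigma^2+\|\omega_\ell\|^2)^{1/2}}.
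\]
Let $c_\ell$ be the unit vector in the direction $(\omega_\ell,\sigma e_\ell)\in\mathbb R^{M+r}$, and let $\Sigma_n=(c_\ell^\top\Omega_nc_{\ell'})$. If $\Sigma_n\to\Sigma$, then $(Y_\ell)\xrightarrow{d}N_r(0,\Sigma)$. If $\liminf\Sigma_{n,11}>0$, then $Y_1/\Sigma_{n,11}^{1/2}\xrightarrow{d}N(0,1)$.
\end{corollary}

\subsection{Reduction to one martingale}

Write $\E_j=\E(\,\cdot\mid x_1,\dots,x_j)$ and $\Theta_j=\Theta-y_jy_j^*$, and put
\[
Q=(I-\Theta/z)^{-1},\qquad Q_j=(I-\Theta_j/z)^{-1},\qquad Z_j(z)=m\,(\E_jG^*Q_jG-J_1).
\]
For $t\in[1,2]$ let $\phi_t(x)=\log(x+t)-\log(x+1)$ and $[g]_t=g(-t)-g(-1)$. The following statements hold under Assumptions~\ref{a1}--\ref{a5}.

\begin{proposition}[Continuity]\label{cont}
There is $K_n=O_p(1)$ such that, with probability tending to one, $|B_n(f)|\le K_n\sigma\max_{\mathcal C}|f|$ for all $f$ analytic on $\mathcal U$.
\end{proposition}

\begin{proposition}[Logarithmic statistics]\label{logs}
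$B_n(\phi_t)=n^{-1}\sum_jq_j([\cH+Z_j]_t)+o_p(\sigma)$.
\end{proposition}

\begin{proposition}[Leading eigenvalues]\label{spike}
$\gamma_h=n^{-1/2}\sum_jq_j(H_h)+o_p(1)$.
\end{proposition}

The two sums are martingales in the same filtration, which gives the theorem for the functions $\phi_t$. Proposition~\ref{cont} extends it to their closed linear span, which contains every $f_\ell$.

\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theHsection}{S.\arabic{section}}

\section{Conventions and elementary tools}

Besides textbook inequalities, we use four published results.
\begin{enumerate}
\item[(R1)] The function $m$ is the Stieltjes transform of a probability measure on $[0,\infty)$. For $\Im z>0$ it is the only solution of the first equation in \eqref{mp} with $\Im m>0$ \citep{SB95}.
\item[(R2)] In probability, $\|XX^*/n\|\to(1+\sqrt c)^2$, and $\lambda_{\min}(XX^*/n)\to(1-\sqrt c)^2$ if $c<1$ \citep[Theorem~5.11]{BS10}.
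\item[(R3)] Let $A_n\succeq0$ have bounded norm and convergent spectral distribution. A compact interval in $(0,\infty)$ that stays a positive distance from the supports of the associated Mar\v cenko--Pastur laws contains no eigenvalue of $X^*A_nX/n$, with probability tending to one \citep[Theorem~6.3]{BS10}.
\item[(R4)] If a real martingale difference array satisfies Lindeberg's condition and its summed conditional variances converge in probability to a constant $v$, its sums converge to $N(0,v)$ \citep[Theorem~35.12]{Bil95}.
\end{enumerate}

The norms $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_k$ are the spectral or Euclidean, Frobenius and $L^k$ norms. ``UI'' means uniformly integrable over $n$ and all other indices. In moment estimates, $z$ ranges over a bounded set and is either nonreal, with $\eta=|\Im z|$, or negative, with $\eta=|z|$. We write $A\lesssim B$ if $A\le C\eta^{-C}B$, with $C$ independent of $n$ and $z$. In $A\lesssim o(1)$, the null sequence does not depend on $z$.

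By symmetry it is enough to study the first observation. Write $x=x_1$, $y=y_1$, $q=q_1$ and
\[
w_k=|(Gx)_k|^2-1,\qquad W=\diag(w_1,\dots,w_p),\qquad D_1=D-W/n .
\]
Then $D_1$ is independent of $x$. Since $G$ has unit rows and $\sum_i(G^*G)_{ii}^2\le\tr R^2$,
\begin{equation}\label{sizes}
\|H_h\|_F\le2,\quad \|G^*\diag(A)G\|_F\le\sqrt n\,\sigma\|A\|,\quad |\fR_{kl}|\le C,\quad \sum_{k,l}|\fR_{kl}|\le Cn\sigma^2 .
\end{equation}

\begin{lemma}[Kernels]\label{ker}
The functions $P$, $mP$, $1/m$, $1/(1-a)$, $\mu_n$, $b_n$, $\kappa_h/\sigma$ and $\cV_n/\sigma^2$ are analytic off $\cK$ and locally bounded there, uniformly in $n$. The last three vanish at infinity. At negative arguments, $0\le a<1$. If $0\notin\cK$, then $\alpha_p\ge\min\cK>0$ and $c<1$.
\end{lemma}

\begin{proof}
For $j>M$, the function $-1/\{z(1+m\alpha_j)\}$ preserves the upper half-plane, because $\Im(zm)\ge0$ there. It equals $-1/z-\alpha_j/z^2+O(z^{-3})$ at infinity, so it is the Stieltjes transform of a probability measure with mean $\alpha_j$. By \eqref{mp}, these measures average to $F_n$. Hence $\alpha_p\ge\min\cK$ and
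\begin{equation}\label{Pbound}
\|P/z\|\le1/\dist(z,\operatorname{supp}F_n).
\end{equation}
Thus $P/z$, $zm$ and $1/(zm)=\tr J_1/(nz)-1$ are analytic and locally bounded. The listed functions are built from these by products, derivatives and the divided difference \eqref{dd}, and their sizes follow from \eqref{sizes}. The behavior at infinity follows from $m\sim-1/z$. On the negative axis $m$ is positive and increasing, so $0\le a<1$ by \eqref{dd}. If $0\notin\cK$, the value $(p-M)/n-1$ of $zm$ at zero is nonpositive and bounded away from zero.
\end{proof}

\begin{lemma}[Quadratic forms]\label{quad}
Let $A$ be independent of $x$. Then $\E|q(A)|^2\le C\,\E\|A\|_F^2$, and $|q(A)|^2$ is UI if $\|A\|_F^2$ is UI. Moreover, $w_k^2$ and $nD_{kk}^2$ are UI, $\E\|W\|^2=o(n)$, and $\E\|D\|^2\to0$.
\end{lemma}

\begin{proof}
The first bound follows by expanding the square. For the second claim, conditioning reduces the problem to deterministic $A$ with $\|A\|_F\le1$. Split each entry of $x$ into a centered bounded part and a centered part of $L^4$ norm at most $\epsilon$. The centered form in the bounded parts has bounded fourth moment \citep[Lemma~B.26]{BS10}, and the rest has $L^2$ norm at most $C\epsilon$. This proves UI, uniformly in the dimension. Both $w_k$ and $\sqrt nD_{kk}$ are centered forms with Frobenius norm one, the latter in all entries of $X$. Finally, the maximum of $p$ variables from a UI family has mean $o(p)$.
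\end{proof}

\begin{lemma}[One observation]\label{one}
Let $F$ be an integrable symmetric function of $x_1,\dots,x_n$, with $F=F_0+q(A_1)+\varepsilon+\zeta$, where $F_0$ and the square integrable matrix $A_1$ do not depend on $x_1$. Obtain $A_j$ by interchanging $x_1$ and $x_j$, and put $F^\circ=F-\E F-\sum_jq_j(\E_jA_j)$.
\begin{enumerate}
\item[(a)] If $\zeta=0$, then $\|F^\circ\|_2\le\sqrt n\,\|\varepsilon\|_2$.
\item[(b)] If $\|\varepsilon\|_2=o(n^{-1/2})$ and $n\zeta$ is UI, then $\|F^\circ\|_1\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $F-\E F=\sum_j(\E_j-\E_{j-1})F$, use the decomposition with $x_1$ and $x_j$ interchanged. The term $F_0$ disappears, and the quadratic form becomes $q_j(\E_jA_j)$. Orthogonality gives (a), and in general $\|F^\circ\|_1\le\sqrt n\|\varepsilon\|_2+2n\|\zeta\|_1$. For (b), first move $\zeta\mathbf 1\{|n\zeta|\le n^{1/4}\}$ into $\varepsilon$.
\end{proof}

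\begin{lemma}[Crossing the real axis]\label{cross}
Let $g_n$ be random functions with values in Euclidean spaces, analytic on a bounded open set $\mathcal D$ with probability tending to one. If $\E\|g_n(z)\|\lesssim\delta_n$ on $\mathcal D\setminus\mathbb R$, then $\sup\|g_n\|=O_p(\delta_n)$ on each compact subset of $\mathcal D$.
\end{lemma}

\begin{proof}
On a circle $|z-x_0|=\varrho$ with real center, $|(z-x_0)^2-\varrho^2|=2\varrho\eta$. For a large fixed $k$, the norm of $\{(z-x_0)^2-\varrho^2\}^kg_n(z)$ therefore has mean $O(\delta_n)$, uniformly on the circle. Cauchy's formula bounds $g_n$ by $O_p(\delta_n)$ on $|z-x_0|\le\varrho/2$. Discs away from the axis need no extra factor, and finitely many discs cover the compact set.
\end{proof}

\section{The resolvent before standardization}

\subsection{Estimates under a trace bound}\label{sec:trace}

In this subsection the only property of $G$ used is $\tr R\le p$. The estimates therefore hold with the same constants for $G/\sqrt\alpha$, $\alpha\ge1$.

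\begin{lemma}[Lower bound]\label{low}
For a set $\mathcal J$ of at least $n/3$ observations, let $\chi_{\mathcal J}$ be the least number $\chi\ge1$ with $I+R\preceq\chi(I+\sum_{j\in\mathcal J}y_jy_j^*)$. Then $\chi_{\mathcal J}\le1+p$ and $\Pr(\chi_{\mathcal J}>C)\le e^{-n/C}$. In particular, each moment of $\chi_{\mathcal J}$ is bounded.
\end{lemma}

\begin{proof}
For $v^*Rv=1$, with $v$ real in the real case, put $\psi_v(x)=\min(|\Re v^*Gx|,1)$. The variable $\Re v^*Gx$ has second moment at least $1/2$ and bounded fourth moment, so $\E\psi_v\ge c_0>0$. Let $Z$ be the supremum of $\E\psi_v-|\mathcal J|^{-1}\sum_{\mathcal J}\psi_v(x_j)$ over those $v$ with $\|v\|\le\epsilon$, if there are any. Symmetrization and contraction give $\E Z\le2\epsilon(\tr R/|\mathcal J|)^{1/2}\le c_0/4$ for a small fixed $\epsilon$. The bounded differences inequality then gives $\Pr(Z>c_0/2)\le e^{-n/C}$; see \citet[Chapters~6 and~11]{BLM13} for these inequalities. Off this event, $\sum_{\mathcal J}|v^*y_j|^2\ge c_0^2/12$ whenever $\|v\|\le\epsilon$. All other $v$ have $v^*v>\epsilon^2$.
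\end{proof}

Put $\chi=\chi_{\{2,\dots,n\}}$ and
\[
\Gamma=(I+R)^{1/2},\quad T=(I+mR)^{-1},\quad s_j=\frac1{y_j^*Q_jy_j-z},\quad s=s_1,\quad \xi=\frac1s-\frac1m .
\]
The numbers $1/s$ and $1/m$ have imaginary part at most $-\eta$ if $\Im z>0$, and are at least $\eta$ if $z<0$. The lower half-plane follows by conjugation. Also $|1/m|\lesssim1$ by \eqref{mp} and \eqref{Pbound}. The spectral theorem gives $\|Q(I+\Theta)\|\lesssim1$, and likewise for $Q_1$. Hence
\begin{equation}\label{apriori}
\|\Gamma^{-1}G\|\le1,\qquad |s|,\ |m|,\ \|\Gamma T\Gamma\|\lesssim1,\qquad \|\Gamma Q\Gamma\|,\ \|\Gamma Q_1\Gamma\|\lesssim\chi .
\end{equation}
The matrix $\Gamma(T-P)\Gamma$ has rank at most $M$ and norm $\lesssim1$, which lets us exchange $T$ and $P$ in the normalized sums below. The rank-one inversion formula and $Q-I=Q\Theta/z$ give
\begin{gather}
Q-Q_j=-s_jQ_jy_jy_j^*Q_j,\qquad Q-T=\Big(mQR-\sum_js_jQ_jy_jy_j^*\Big)T,\label{id}\\
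\E Q-T=\E\big\{m(Q-Q_1)R-n(s-m)Q_1yy^*\big\}T.\label{meanid}
\end{gather}
These identities remain true if $m$ is replaced by another number, both in them and in $T$.

\begin{lemma}[Bilinear forms]\label{iso}
Let $\epsilon_n=(1+\tr R)^{1/2}/n=O(n^{-1/2})$. For deterministic unit vectors $u,v$,
\[
\|\xi\|_2+\|s-m\|_2+\|\Gamma(\E Q-T)\Gamma\|\lesssim\epsilon_n,\qquad
\|u^*\Gamma(Q-T)\Gamma v\|_2\lesssim n^{-1/2}.
\]
The last bound also holds for $Q_1$.
\end{lemma}

\begin{proof}
By \eqref{apriori} and \eqref{id}, $\|u^*\Gamma(Q-Q_1)\Gamma v\|_2\lesssim1/n$. Lemma~\ref{one}(a) gives $\|u^*\Gamma(Q-\E Q)\Gamma v\|_2\lesssim n^{-1/2}$, so only the first assertion remains. Summing over the eigenvectors of $R$ gives $\|\tr R(Q_1-\E Q)\|_2\lesssim n^{-1/2}\tr R$.

Define $\tilde m$ by $1/\tilde m=n^{-1}\E\tr RQ-z$. It obeys the bounds stated for $m$ above. Since $\|G^*Q_1G\|_F\lesssim\chi(\tr R)^{1/2}$, the difference
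\[
1/s-1/\tilde m=n^{-1}q(G^*Q_1G)+n^{-1}\tr R(Q_1-\E Q)
\]
has $L^2$ norm $\lesssim\epsilon_n$. Identity \eqref{meanid} for $\tilde m$ and H\"older's inequality now give $\|\Gamma\{\E Q-(I+\tilde mR)^{-1}\}\Gamma\|\lesssim\epsilon_n$. Insert this in the definition of $\tilde m$ and drop the $M$ spike terms, each $\lesssim1/n$. It follows that $\tilde m$ solves the first equation of \eqref{mp} at a point $\tilde z$ with $|\tilde z-z|\lesssim\epsilon_n$.

If $|\tilde z-z|\le\eta/2$, then $\tilde m=m(\tilde z)$. For nonreal $z$ this is (R1). For $z<0$ it holds because $-\tilde zm+n^{-1}\sum_{j>M}m\alpha_j/(1+m\alpha_j)$ increases in $m>0$. If $|\tilde z-z|>\eta/2$, use $|\tilde m-m|\le2/\eta$. In both cases $|\tilde m-m|\le4|\tilde z-z|/\eta^2\lesssim\epsilon_n$. This bounds $\xi$ and $s-m=-sm\xi$, and \eqref{meanid} then bounds $\E Q-T$.
\end{proof}

\subsection{Products, traces and eigenvalue locations}

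We return to the original matrix $G$.

\begin{lemma}[Two resolvents]\label{two}
Fix $z_1,z_2<0$. Let $Q,T$ be evaluated at $z_1$ and $\tilde Q,\tilde T$ at $z_2$, where $\tilde Q$ uses $x_1,\dots,x_j$ and independent copies of the other observations. For deterministic $A$ with $\|\Gamma^{-1}A\Gamma^{-1}\|\le C$,
\[
\tau:=\frac1n\tr QR\tilde QA=\frac{n^{-1}\tr TR\tilde TA}{1-(j/n)\,a(z_1,z_2)}+o(1)
\]
in $L^1$, uniformly in $j$. Deleting an observation from either resolvent changes $\tau$ by $O(1/n)$ in $L^2$.
\end{lemma}

\begin{proof}
A deletion changes $\Gamma Q\Gamma$ by a matrix of rank one whose norm has bounded moments. This proves the last claim. By \eqref{id},
\[
\tau-\frac1n\tr TR\tilde QA=\frac1n\sum_i\Big\{\frac{m(z_1)}n\tr RTR\tilde QAQ-s_i\,y_i^*TR\tilde QAQ_iy_i\Big\}.
\]
For $i>j$, the term in braces tends to zero in $L^1$ by \eqref{apriori} and Lemmas~\ref{quad} and~\ref{iso}. For $i\le j$, the same is true with $\tilde Q_i$ in the quadratic form, and restoring $\tilde Q$ adds
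\[
\big(s_i\tilde s_i\,y_i^*TR\tilde Q_iy_i\big)\big(y_i^*\tilde Q_iAQ_iy_i\big).
\]
By the same lemmas, these two factors are $a+o(1)$ and $\tau+o(1)$ in $L^2$. Lemma~\ref{iso} also replaces $\tilde Q$ by $\tilde T$ in the subtracted trace. Solve for $\tau$, using $0\le a\le1-1/C$.
\end{proof}

\begin{lemma}[Trace]\label{trace}
Let $g_n=\tr(\Theta-z)^{-1}-(p-M)m_F$. Then $\|g_n\|_2\lesssim1$. For fixed $z<0$, $n\xi^2$ is UI and $\E g_n=b_n^0+o(1)$.
\end{lemma}

\begin{proof}
For $A\in\{I,R\}$ put $B=G^*Q_1AQ_1G$, so that $\|B\|\lesssim\chi^2$. By Lemmas~\ref{quad}, \ref{low} and~\ref{iso}, $\tr A(Q-Q_1)=-sx^*Bx/n$ differs from $-m\tr B/n$ by $\lesssim n^{-1/2}$ in $L^2$. Lemma~\ref{one}(a) shows that $\tr AQ$, and hence $\tr AQ_1$, has variance $\lesssim1$.

Put $d=n\E(s-m)$. Since $\tr Q=p-n-z\sum_js_j$, equation \eqref{mp} gives
\[
\E g_n=d-\frac Mz,\qquad \E\tr(Q-T)=-zd+\sum_{h\le M}\frac{m\alpha_h}{1+m\alpha_h}.
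\]
Let $\xi'=y^*TQ_1y-n^{-1}\tr J_2$. Lemmas~\ref{quad} and~\ref{iso} give $\|\xi'\|_2\lesssim n^{-1/2}$. Differentiating $1+zm=m\tr J_1/n$ gives $n^{-1}\tr J_2-z=m/m'$. The trace of \eqref{meanid} is therefore the exact identity
\begin{equation}\label{bias}
\frac m{m'}\,d=-\sum_{h\le M}\frac{m\alpha_h}{1+m\alpha_h}+m\,\E\big\{s\,(n\xi\xi'-y^*Q_1RTQ_1y)\big\}.
\end{equation}
Thus $|d|\lesssim1$, which proves the first claim.

Fix $z<0$. From $s-m=-m^2\xi+m^2s\xi^2$ we get $\E\xi=O(1/n)$. Together with the variance bound for $\tr RQ_1$, this gives $\xi=n^{-1}q(G^*Q_1G)+O(1/n)$ in $L^2$. Hence $n\xi^2$ is UI, and $s$ may be replaced by $m$ in \eqref{bias}. Let $\bar\tau=n^{-1}\E\tr Q_1RTQ_1R=\E y^*Q_1RTQ_1y$. By Lemmas~\ref{iso} and~\ref{two}, the latter with $j=n$,
\[
n\E\xi\xi'=(1+\alpha_x)\bar\tau+\frac{\beta_x}n\tr(J_1\circ J_2)+o(1),\qquad
\bar\tau=\frac{\tr J_1J_2}{n\Delta}+o(1).
\]
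The sum in \eqref{bias} tends to $M$, and $mm'=m^3/\Delta$. Substitution gives $d-M/z=b_n^0+o(1)$.
\end{proof}

\begin{lemma}[Locations]\label{loc}
In probability, $\lambda_h/\alpha_h\to1$ for $h\le M$ and $\max_{j>M}\dist(\lambda_j,\cK)\to0$. The same holds for the eigenvalues of $\Theta$.
\end{lemma}

\begin{proof}
Since $\|D\|\to0$, the min--max principle reduces the claim to $\Theta$. Its nonzero eigenvalues are those of $S+Y\Lambda_sY^*$, where $S=X^*U_b\Lambda_bU_b^*X/n$ and $Y=X^*U_s/\sqrt n$. We have $Y^*Y\to I$, and by (R2) there is a constant $L$ with $\Pr(\|S\|\le L)\to1$. Weyl's inequalities settle the first $M$ eigenvalues and place the others in $[0,L]$.

A positive eigenvalue of $\Theta$ outside the spectrum of $S$ makes $N(z)=\Lambda_s^{-1}+Y^*(S-z)^{-1}Y$ singular. For nonreal $z$, block inversion gives $N^{-1}=U_s^*G^*QGU_s$, so $N-mI\to0$ in probability by Lemma~\ref{iso}. On a compact set disjoint from $\cK\cup\{0\}$, (R3) bounds the derivative of $N-mI$ by a constant, with probability tending to one. The convergence is therefore uniform on such sets, real points included. Since $1/m$ is bounded there, $N$ is invertible. This confines the residual eigenvalues to any neighborhood of $\cK\cup\{0\}$. If $0\notin\cK$, then $\lambda_{\min}(\Theta)\ge\alpha_p\lambda_{\min}(XX^*/n)$ stays away from zero by Lemma~\ref{ker} and (R2).
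\end{proof}

\section{Standardization of the residual spectrum}

Both propositions on the residual spectrum come from the identity
\begin{equation}\label{det}
\det(\hR-z)=\det(\Theta-z)\,\frac{\det(I+QD)}{\det(I+D)}.
\end{equation}
By Lemma~\ref{quad}, $\|D\|=o_p(1)$ and $\|D\|_F=O_p(1)$. Hence, uniformly where $\|Q\|\le C$,
\begin{equation}\label{taylor}
\tr\log(I+QD)=\tr QD-\tfrac12\tr(QD)^2+o_p(1),\qquad \tr(QD)^2=O_p(1).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{cont}]
By Lemma~\ref{loc}, $Q$ is analytic and bounded near $\mathcal C$ with probability tending to one. Since $\tr TD=n^{-1}\sum_jq_j(G^*\diag(T)G)$, \eqref{sizes} and Lemma~\ref{iso} give
\[
\E|\tr QD|\le\E|\tr TD|+\E\big(\|\diag(Q-T)\|_F\|D\|_F\big)\lesssim\sigma .
\]
By Lemma~\ref{cross} and \eqref{taylor}, $\tr\log(I+QD)$ is uniformly $O_p(\sigma)$ near $\mathcal C$, and so is its derivative. Likewise $g_n=O_p(1)$ by Lemma~\ref{trace}. Finally, \eqref{det} and Lemma~\ref{loc} give $B_n(f)=\cI_f\{g_n-\partial_z\tr\log(I+QD)-b_n\}$.
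\end{proof}

\begin{lemma}[The deterministic shift]\label{shift}
For fixed $z<0$, $\Phi:=\tr(Q-P)D-\frac12\tr(QD)^2=-\mu_n+o_p(\sigma)$.
\end{lemma}

\begin{proof}
Since $\E\|\diag(Q-P)\|_F^2\le C$, we have $\Phi+\mu_n=O_p(1)$, which suffices if $\sigma\to\infty$. Passing to subsequences, we may assume that $\sigma$ is bounded. Then $\sum|\fR_{kl}|\le Cn$ and $\|\fR\|\le\|\fR\|_F\le C\sqrt n$. As $z<0$, we have $0\preceq Q\preceq Q_1\preceq I$ and $Q_1-Q=\delta\delta^*$, where $\delta=\sqrt s\,Q_1y$ and $\|\delta\|\le1$.

\emph{Integrability.} For each fixed $k$, $\chi^k\|D_1\|_F^2$ is UI. To see this, split the observations in $D_1$ into two halves, and in each resulting term bound $\chi$ by the independent variable $\chi_{\mathcal J}$ of the other half. The variables
\begin{equation}\label{ui}
\|W\|_F^2/n,\qquad y^*Q_1WQ_1y,\qquad n\|D\delta\|^2
\end{equation}
are also UI. For the first two, use Lemma~\ref{quad} and $|y^*Q_1WQ_1y|\le n^{-1}\sum_k\{w_k^2+|(Q_1Gx)_k|^4\}$. The third is at most $C\|D_1Q_1Gx\|^2+2\|W\|_F^2/n$. Given $x_2,\dots,x_n$, the variable $\|D_1Q_1Gx\|^2$ has $L^2$ norm at most $C\chi^2\|D_1\|_F^2$, so it is UI as well.

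\emph{Fluctuation.} Define $\Phi_1$ with $Q_1,D_1$ in place of $Q,D$. Then
\begin{align*}
\Phi-\Phi_1&=n^{-1}\tr(Q_1-P-Q_1D_1Q_1)W-\delta^*D_1\delta+\zeta,\\
\zeta&=-n^{-1}\delta^*W\delta+\tfrac12\delta^*D(Q+Q_1)D\delta-\tfrac12n^{-2}\tr(Q_1W)^2 .
\end{align*}
By \eqref{ui}, $n\zeta$ is UI. The first term has second moment at most
\[
n^{-2}\|\fR\|\,\E\|\diag(Q_1-P-Q_1D_1Q_1)\|_F^2=O(n^{-3/2}).
\]
For the second, put $B=G^*Q_1D_1Q_1G$, so that $\|B\|_F^2\le C\chi^4\|D_1\|_F^2$ is UI. Then
\[
\delta^*D_1\delta-n^{-1}m\tr B=n^{-1}s\,q(B)+n^{-1}(s-m)\tr B .
\]
This is $o(n^{-1/2})$ in $L^2$, since $|\tr B|\le\sqrt p\,\|B\|_F$ and the bounded variable $s-m$ tends to zero in probability. Lemma~\ref{one}(b), with $A_1=0$, gives $\Phi-\E\Phi\to0$.

\emph{Mean.} By symmetry, $\E\tr AD=\E\tr AW$ when $A$ is a symmetric function of the observations. Using \eqref{ui} to replace $s$ by $m$, we obtain
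\begin{align*}
\E\tr(Q-P)D&=-\E\,\delta^*W\delta\\
&=-\frac mn\,\E\sum_k\Big\{(1+\alpha_x)|(RQ_1)_{kk}|^2+\beta_x\sum_i|G_{ki}|^2|(Q_1G)_{ki}|^2\Big\}+o(1).
\end{align*}
Next, $|\tr(QDQ-Q_1DQ_1)W|\le2\|D\delta\|\,\|W\|$, whose mean is $O(n^{-1/2})\,o(n^{1/2})$. Thus
\[
\E\tr(QD)^2=\E\tr Q_1DQ_1W+o(1)=\frac1n\sum_{k,l}\fR_{kl}\,\E|(Q_1)_{kl}|^2+o(1).
\]
In both formulas the weights have bounded absolute sum. Lemma~\ref{iso} therefore replaces $Q_1$ by $T$ at a cost $O(n^{-1/2})$. Replacing $T$ by $P$ costs $O(n^{-1/2})$ by the Cauchy--Schwarz inequality. Hence $\E\Phi=-\mu_n+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{logs}]
We have $\phi_t(x)=\int_1^t(x+u)^{-1}du$. If $g$ is analytic off $\cK$ and vanishes at infinity, Cauchy's formula gives
\begin{equation}\label{cauchy}
\cI_{\phi_t}(g)=\int_1^tg(-u)\,du,\qquad \cI_{\phi_t}(g')=-[g]_t .
\end{equation}
The second formula requires these properties only of $g'$. For $z<0$ let $L=\log\det(\Theta-z)$. Then
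\[
L=\log\det(\Theta_1-z)-\log(-zm)+\log(1+m\xi).
\]
Since $1+m\xi=m/s\ge|z|m\ge1/C$, we have $|\log(1+m\xi)-m\xi|\le C\min(|\xi|,\xi^2)$. This is $o(n^{-1/2})$ in $L^2$ because $n\xi^2$ is UI. As $\xi-n^{-1}q(G^*Q_1G)$ does not depend on $x_1$, Lemma~\ref{one}(a) yields
\[
L-\E L=n^{-1}\sum_jq_j(mJ_1+Z_j)+o_p(1).
\]
Lemma~\ref{trace} and dominated convergence give $[\E L]_t=(p-M)\int\phi_t\,dF_n+\cI_{\phi_t}(b_n^0)+o(1)$. By \eqref{det}, \eqref{taylor}, \eqref{cauchy} and Lemma~\ref{shift},
\[
\sum_{j=1}^p\phi_t(\lambda_j)=[L+\tr PD]_t+\cI_{\phi_t}(\mu_n')+o_p(\sigma).
\]
The first $M$ terms on the left tend to zero, and $\tr PD=n^{-1}\sum_jq_j(G^*\diag(P)G)$. Combining these formulas proves the proposition.
\end{proof}

\section{Standardization of a leading eigenvalue}

\begin{proof}[Proof of Proposition~\ref{spike}]
Write $\alpha=\alpha_h$, $u=u_h$, $v=v_h$ and $\Xi=n^{-1}\sum_jq_j(uu^*)$. Both $\Xi$ and $v^*|D|v$ are $O_p(n^{-1/2})$, and
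\begin{equation}\label{target}
\Xi-v^*Dv=n^{-1}\sum_jq_j(H_h).
\end{equation}
From now on replace $G$ by $G/\sqrt\alpha$ in all objects of Section~\ref{sec:trace}, keeping $D$, $D_1$, $W$ and $\hR$ unchanged. The new $m(z)$ is the old $\alpha m(\alpha z)$. We now have $\epsilon_n=o(n^{-1/2})$, $G^*v=u$ and $Tv=\theta v$, where $\theta=1/(1+m)$.

\emph{Step 1: the resolvent in the direction $v$.} Put $\rho=(Q-T)v$, $\rho'=(Q_1-T)v$ and $\delta=\rho-\rho'$. Since $\delta=z^{-1}Qy\,y^*Q_1v$ and $\|Qy\|\le\|Q\Theta^{1/2}\|\lesssim1$, we have $\|\delta\|_4\lesssim n^{-1/2}$.

The $M$ coordinates of $V_s^*\Gamma\rho'$ are $\lesssim n^{-1/2}$ in $L^2$ by Lemma~\ref{iso}. On the bulk space $\Gamma$ is bounded, and
\[
\|V_b^*\rho'\|=\|z^{-1}V_b^*\Theta_1Q_1v\|\lesssim\min(1,\|V_b^*\Theta_1^{1/2}\|)\le\min(1,C\|X\|/\sqrt{n\alpha}).
\]
Thus $\|\Gamma\rho'\|_2\lesssim o(1)$ by (R2). Since $\|\Gamma\rho'\|\lesssim\chi$, interpolation gives $\|\Gamma\rho'\|_4\lesssim o(1)$. Now $G^*Q_1v=\theta u+G^*\rho'$. Using this at $z$ and at $\bar z$ in \eqref{id} gives
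\[
\big\|\,n\,v^*(Q-Q_1)v+m\theta^2|u^*x|^2\,\big\|_2\lesssim o(1).
\]
Here $s$ is replaced by $m$ by splitting at $|u^*x|^2=n^{1/4}$, since $|u^*x|^4$ is UI. Lemma~\ref{one}(a) and $|\E v^*Qv-\theta|\lesssim\epsilon_n$ yield
\begin{equation}\label{lin}
\|v^*Qv-\theta+m\theta^2\Xi\|_2\lesssim o(n^{-1/2}).
\end{equation}

\emph{Step 2: the error $\rho$ does not align with $D$.} We claim that
\begin{equation}\label{align}
\E\,\rho^*|D|\rho\lesssim o(n^{-1/2}).
\end{equation}
Let $\psi(t)$ be $\sqrt n\,t$ clipped to $[-1,1]$, so that $|t|\le t\psi(t)+n^{-1/2}$. By symmetry, and because $w_k$ is centered and independent of $D_1$ and $\rho'$,
\begin{align*}
\E\sum_kD_{kk}\psi(D_{kk})|\rho_k|^2
&=\E\sum_kw_k\big\{\psi(D_{kk})|\rho_k|^2-\psi((D_1)_{kk})|\rho'_k|^2\big\}\\
&\le\E\sum_k\big\{n^{-1/2}w_k^2|\rho_k'|^2+2|w_k\rho_k'\delta_k|+|w_k||\delta_k|^2\big\}\\
&\le Cn^{-1/2}\|\rho'\|_2^2+C\|\rho'\|_2\|\delta\|_2+(\E\|W\|^2)^{1/2}\|\delta\|_4^2 .
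\end{align*}
By Step~1 and Lemma~\ref{quad}, each term is $\lesssim o(n^{-1/2})$, and so is $n^{-1/2}\|\rho\|_2^2$. This proves \eqref{align}.

\emph{Step 3: locating the pole.} Take a small fixed disc centered at $1$ that stays away from $0$ and from all $\alpha_k/\alpha$, $k\ne h$. By Lemma~\ref{loc}, $Q$ is analytic and bounded near its boundary circle, with probability tending to one. On a neighborhood of the disc, $m\to-1/z$ uniformly. Lemma~\ref{cross} turns \eqref{lin} and \eqref{align} into uniform bounds in probability on the circle. In particular, $\||D|^{1/2}\rho\|=o_p(n^{-1/4})$ there. Consider
\[
\widehat Q=(Q^{-1}+D)^{-1}=(I+D)^{-1/2}\{I-\hR/(\alpha z)\}^{-1}(I+D)^{-1/2}.
\]
Insert $Qv=\theta v+\rho$, at $z$ and $\bar z$, in $\widehat Q=Q-QDQ+QD\widehat QDQ$. Since $\|D\|=o_p(1)$, we obtain
\[
v^*\widehat Qv=\theta-\theta^2(m\Xi+v^*Dv)+o_p(n^{-1/2})
\]
uniformly on the circle.

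With probability tending to one, the only singularity of $\widehat Q$ in the disc is a simple pole at $\hat z=\lambda_h/\alpha=1+o_p(1)$. By Rouch\'e's theorem, $\theta$ has a single simple pole $z_0\to1$ there, with residue tending to one. Setting $m=-1$ in the rescaled equation \eqref{mp} shows that $z_0=\varphi_h/\alpha$. Multiply the last display by $z-\hat z$ and integrate over the circle. The left side gives zero. Since $\theta\to z/(z-1)$, the right side gives
\[
0=(z_0-\hat z)\{1+o(1)\}+\Xi-v^*Dv+o_p(n^{-1/2}).
\]
As $\gamma_h=\sqrt n(\hat z-z_0)/z_0$, the proposition follows from \eqref{target}.
\end{proof}

\section{The joint limit}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{ker} and \eqref{sizes} show that $\Omega_n$ is bounded. They also show that it is continuous in the test functions for the norm $\max_{\mathcal C}|f|$, uniformly in $n$. We prove that the characteristic function of the vector in the theorem differs from that of $N(0,\Omega_n)$ by $o(1)$ at each point.

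\emph{Logarithmic functions.} Suppose first that every $f_\ell$ is some $\phi_t$. By Propositions~\ref{logs} and~\ref{spike}, each coordinate equals $n^{-1/2}\sum_jq_j(A_j)+o_p(1)$, with $A_j=H_h$ or $A_j=[\cH+Z_j]_t/(\sqrt n\sigma)$. These matrices are Hermitian and depend only on $x_1,\dots,x_{j-1}$. Their Frobenius norms have bounded moments by \eqref{sizes} and \eqref{apriori}. Lemma~\ref{quad} therefore gives Lindeberg's condition.

The summed conditional covariances are $n^{-1}\sum_j\langle A_j,A_j'\rangle$. For deterministic $A$, apply Lemma~\ref{iso} to each term of its singular value decomposition. The singular values sum to at most $\sqrt p\,\|A\|_F$, so
\[
\|\tr Z_jA\|_2+\|\langle Z_j,A\rangle\|_2\le C\|A\|_F .
\]
Hence the terms with exactly one factor $Z_j$ contribute $O_p(n^{-1/2})$. Lemma~\ref{iso} also gives $\E\|\diag Z_j\|_F^2\le C$. With $\tilde Q$ as in Lemma~\ref{two},
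\[
\tr\big[\{\E_jG^*Q_j(z_1)G\}\{\E_jG^*Q_j(z_2)G\}\big]=\E_j\tr Q_jR\tilde Q_jR .
\]
That lemma with $A=R$ now shows that
\[
n^{-1}\langle Z_j(z_1),Z_j(z_2)\rangle=(1+\alpha_x)\Big(\frac a{1-ja/n}-a\Big)+o(1)
\]
in $L^1$, uniformly in $j$. The average over $j$ is $-(1+\alpha_x)\{\log(1-a)+a\}+o_p(1)$. Up to $o_p(1)$, the three kinds of conditional covariance are thus
\[
\langle H_h,H_{h'}\rangle,\qquad \frac{\langle H_h,[\cH]_t\rangle}{\sqrt n\,\sigma},\qquad \frac{[[\Psi_n]_t]_{t'}}{\sigma^2},
\]
where the double bracket acts on the two variables in turn. By \eqref{cauchy}, these are the entries of $\Omega_n$. Apply (R4) to linear combinations, along any subsequence on which $\Omega_n$ converges. This proves the claim for the real linear span of the $\phi_t$.

\emph{General functions.} The complement of $\mathcal U$ is connected. By Runge's theorem, $(z+1)f_\ell(z)$ is a uniform limit on $\mathcal U$ of polynomials in $(z+1)^{-1}$. Their coefficients can be taken real, because $f_\ell(\bar z)=\overline{f_\ell(z)}$. For $k\ge1$, $(z+1)^{-k}$ is a multiple of $\partial_t^k\phi_t(z)$ at $t=1$, and hence a uniform limit of finite differences in $t$. Thus $f_\ell$ lies in the closed real span of the $\phi_t$. By Proposition~\ref{cont} and the continuity of $\Omega_n$, both characteristic functions change arbitrarily little, for large $n$, under a sufficiently close approximation.
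\end{proof}

\begin{proof}[Proof of Corollary~\ref{full}]
Let $\mathbf S_n$ be the vector in Theorem~\ref{main}. The mean value theorem gives $f_\ell(\lambda_h)-f_\ell(\varphi_h)=\omega_{\ell,h}\gamma_h\{1+o_p(1)\}$, so $Y_\ell=c_\ell^\top\mathbf S_n+o_p(1)$. Every subsequence has a further subsequence on which $\Omega_n$ and the unit vectors $c_\ell$ converge. Apply the theorem along it.
\end{proof}

\end{document}
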